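\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\begin{center}
{\large\bf Spanning a Polygon in $\RR^3$ with $4n^2$ Triangles}\\[\baselineskip]
(Claude. Autonomous unpublished manuscript)\\[\baselineskip]
{\bf ABSTRACT}
\end{center}

Hass and Lagarias showed that an embedded $n$-gon in $\RR^3$, suitably
subdivided, bounds an embedded oriented surface made of at most $7n^2$
triangles. We give a simpler proof, which also lowers the bound to $4n^2$.
Going along the polygon, we attach vertical walls that point alternately up
and down, switching at each crossing of a projection. The walls fit together
exactly, and horizontal caps complete the surface. Nothing has to be
perturbed near the crossings, and no twisted bands are inserted.

\section{Introduction}

How many flat triangles does it take to build an embedded oriented surface
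whose boundary is a given closed polygon $P$ with $n$ edges? In the plane
$n-2$ suffice. In $\RR^3$, where $P$ can be knotted, the main theorem of Hass
and Lagarias \cite[Theorem 1.1]{HL} says that $7n^2$ suffice, provided that
the genus is unrestricted and the edges of $P$ may be subdivided. We prove
their theorem in the following sharper form.

\begin{theorem}\label{main}
Let $P$ be a closed polygon with $n$ edges embedded in $\RR^3$. Then some
subdivision of $P$ bounds an embedded oriented triangulated PL surface with
at most $4n^2$ triangles.
\end{theorem}

Here ``triangulated'' has its strict meaning: the triangles are flat and form
a simplicial complex in $\RR^3$.

The freedom in the genus matters, since Hass, Snoeyink and Thurston
\cite{HST} found unknotted polygons whose embedded spanning disks all need
exponentially many triangles. The exponent $2$ is optimal, since certain
torus knots need $n^2/2-3n+5$ triangles \cite[Theorem 1.2]{HL}. If $t(n)$ is
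the number of triangles needed for the worst $n$-gon, that lower bound and
Theorem~\ref{main} place the asymptotic discrete isoperimetric constant
$\gamma=\limsup t(n)/n^2$ in the range
\[
1/2\le\gamma\le 4 .
\]

The proof in \cite{HL}, the simplest earlier one that we know, follows the
construction of Seifert \cite{Se}. It chooses four auxiliary points close to
each crossing and uses them to redraw the diagram as a union of disjoint
circuits. It ranks the circuits by nesting, hangs a bowl below each one, and
reconnects the bowls by triangulated twisted bands. For a projection with $c$
crossings this gives the bound $3n+14c$.

The circuits have to be pulled apart there because all the bowls hang on the
same side of $P$ and would otherwise collide below the crossings. Our
observation is that the two bowls at a crossing can be sent to
\emph{opposite} sides, consistently at all crossings. Left in place, they
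then meet precisely in the vertical segment between the two strands, which is
where they should be glued. This removes the auxiliary points, the redrawn
diagram and the bands. The rule that chooses the sides also shows that the
circuits are simple and orients the surface. The resulting bound is $3n+8c$.

Several ingredients come from earlier work. Our circuits are Seifert's
circles, and bowls with vertical sides and a horizontal base are taken from
\cite{HL}. The alternation of signs below is Gauss's parity condition for
closed plane curves; it reflects the familiar fact that the Seifert graph is
bipartite. It is well known that the disks in Seifert's construction may be
placed on either side of the diagram, as in the ``up-down'' state surfaces of
\cite[\S4]{K}, which are built with bands. Turaev's closed surface \cite{Tu}
also has caps on both sides, and vertical crossing arcs are standard in the
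study of checkerboard surfaces \cite[Chapter 11]{Pu}. What appears to be new
is the use of the alternation to dispense with all local modifications at the
crossings.

\section{Upper Bound}

We use three elementary facts, all of which are also used in \cite{HL}.

\begin{itemize}
\item[(a)] An embedded polygon has a \emph{regular} orthogonal projection to
a plane: there are finitely many multiple points, and each is a transverse
crossing of exactly two edges at interior points \cite[Chapter I]{CF}.

\item[(b)] The complementary regions of the projected curve can be colored
black and white so that the two sides of the curve have different colors.
(Use the parity of the winding number.)

\item[(c)] A simple closed plane polygon with $m$ vertices bounds a disk,
which has a triangulation with exactly these vertices and $m-2$ triangles
\cite[Chapter 1]{OR}. By the Jordan curve theorem, the disks bounded by two
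disjoint polygons are disjoint or nested.
\end{itemize}

\noindent{\bf Proof of Theorem~\ref{main}:}
Orient $P$. After a rotation and a scaling, $P$ lies in the slab $|z|<1$ and
its vertical projection is regular. Adjacent edges do not cross and other
pairs cross at most once, so the number of crossings satisfies
\[
c\le n(n-3)/2 .
\]
The two points of $P$ over a crossing are joined by a vertical segment, which
we call a \emph{post}. The ends of the posts subdivide $P$ into $N=n+2c$
segments, whose projections are the edges of a directed plane graph. Give an
edge of this graph the sign $+$ if the region on its left is black, and the
sign $-$ otherwise.

As we travel along $P$, the sign changes exactly when we pass a crossing.
Moreover, the two edges entering a crossing have opposite signs: they border
a common sector, which is on the left of one and on the right of the other.
See Figure~1(a). Consequently:
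\begin{itemize}
\item[$(*)$] \emph{At a crossing, one edge of each sign enters and one edge
of each sign leaves. The two edges of a given sign lie on different strands.}
\end{itemize}
At any other vertex one edge enters and one leaves, with the same sign. Hence
the edges of each sign form disjoint directed simple closed polygons, which
we call \emph{circuits}. Each crossing lies on one positive and one negative
circuit, and distinct circuits meet nowhere else.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\fill[gray!45] (0,0)--(1,1)--(-1,1)--cycle;
\fill[gray!45] (0,0)--(1,-1)--(-1,-1)--cycle;
\draw[->,thick] (-1,-1)--(1,1);
\draw[thick] (1,-1)--(.12,-.12);
\draw[->,thick] (-.12,.12)--(-1,1);
\node at (-1.25,1) {$-$}; \node at (-1.25,-1) {$-$};
\node at (1.25,1) {$+$};  \node at (1.25,-1) {$+$};
\node at (0,-1.9) {(a)};
\begin{scope}[xshift=4.2cm]
\filldraw[fill=gray!12] (-1,-1.4) rectangle (0,.4);
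\filldraw[fill=gray!12] (0,.4) rectangle (1,1.4);
\draw[->,thick] (-1.2,.4)--(1.3,.4) node[right] {$b$};
\draw[line width=2.5pt] (0,-.4)--(0,.4);
\node at (-.5,-.6) {$-$}; \node at (.5,.9) {$+$};
\node at (0,-1.9) {(b)};
\end{scope}
\begin{scope}[xshift=8.2cm]
\filldraw[fill=gray!12] (-1,-.4) rectangle (0,1.4);
\filldraw[fill=gray!12] (0,-1.4) rectangle (1,-.4);
\draw[->,thick] (-1.2,-.4)--(1.3,-.4) node[right] {$a$};
\draw[line width=2.5pt] (0,-.4)--(0,.4);
\node at (-.5,.6) {$+$}; \node at (.5,-.9) {$-$};
\node at (0,-1.9) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) Signs at a crossing, seen from above. (b), (c) The walls on the
upper and lower strands, each drawn in its own vertical plane. The heavy
segment in both is the post.}
\end{figure}

For a circuit $C$, let $D_C$ be the plane disk that it bounds, and put
\[
h_C=\pm\bigl(1+\operatorname{area}(D_C)\bigr),
\]
using the sign of $C$. Let $\Sigma_C$ be the union of the following pieces.
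\begin{itemize}
\item[(1)] The \emph{cap} $D_C\times\{h_C\}$.
\item[(2)] For each edge of $C$, a \emph{wall}: the vertical trapezoid
between the corresponding segment of $P$ and the plane $z=h_C$.
\end{itemize}
Since $C$ is simple, $\Sigma_C$ is an embedded disk, namely a box with one
end open and an uneven rim. Consecutive walls share a full vertical side,
except over a crossing. There $C$ changes strands by $(*)$, so the side of
one wall is the side of the other together with the post. Thus
$\partial\Sigma_C$ consists of the segments of $P$ over the edges of $C$ and
the posts at the crossings on $C$. Orient $\Sigma_C$ so that its boundary
runs in the direction of $C$.

We claim that $\Sigma=\bigcup_C\Sigma_C$ is the required surface. We first
check that two different disks $\Sigma_C$ and $\Sigma_{C'}$ meet only in
their common posts.

Suppose that $C$ and $C'$ have the same sign, so that they are disjoint. If
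$D_C$ and $D_{C'}$ are disjoint, so are $\Sigma_C$ and $\Sigma_{C'}$.
Otherwise we may assume that $D_{C'}$ lies in the interior of $D_C$. Then
$\Sigma_{C'}$ misses the walls of $\Sigma_C$, and it misses the cap because
$1<|h_{C'}|<|h_C|$.

Suppose that $C$ is positive and $C'$ is negative. Then $\Sigma_C$ lies in
$z>-1$ and $\Sigma_{C'}$ lies in $z<1$. The caps are outside the slab
$|z|<1$, so only walls can meet, and only over a common crossing. Let the
post there occupy the heights $[a,b]$. On its vertical line, $\Sigma_C$
occupies $[a,h_C]$ and $\Sigma_{C'}$ occupies $[h_{C'},b]$. Their
intersection is exactly the post.

The posts are pairwise disjoint, and each is a boundary arc of exactly two of
the disks. By $(*)$ the two boundaries arrive at the post along different
strands, so they traverse it in opposite directions. Thus $\Sigma$ consists
of oriented disks glued compatibly along disjoint boundary arcs, with no
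other intersections. It is therefore an embedded oriented surface, and its
boundary is the union of the unglued arcs, which is $P$.

It remains to triangulate $\Sigma$. The circuits have $N$ edges in all, so by
(c) the caps take at most $N$ triangles. Cutting each wall along a diagonal
gives $2N$ more. These triangles meet in common faces except over the
crossings, where the four vertical wall sides are
\[
[h_{C'},a],\qquad [h_{C'},b],\qquad [a,h_C],\qquad [b,h_C].
\]
The second side has the vertex at height $a$ in its interior, and the third
has the vertex at height $b$ in its interior. In both cases, split the
triangle on that side by joining this vertex to the opposite corner. This
adds two triangles per crossing and yields a simplicial complex. The total
number of triangles is at most
\[
3N+2c\;=\;3n+8c\;\le\;4n^2-9n. \qquad\blacksquare
\]

\paragraph{Remarks.}
(1) If there are $s$ circuits, the exact count is $3n+8c-2s$. For a trefoil
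diagram with $n=7$, $c=3$ and $s=2$, the surface has $26$ vertices, $68$
edges and $41$ triangles. Its Euler characteristic is $-1$, as expected of a
punctured torus.

(2) In the arXiv text of \cite{HL}, each crossing is resolved according to
the colors of the regions alone. Read literally, this can give a
nonorientable surface, as it does for the usual figure-eight diagram. Using
Seifert's oriented resolution repairs this without changing the count there.
Our signs depend on both color and direction, and $(*)$ shows that they
always select the oriented resolution.

\begin{thebibliography}{9}

\bibitem{CF} R. H. Crowell and R. H. Fox,
\emph{Introduction to Knot Theory},
Graduate Texts in Mathematics 57, Springer, 1977.

\bibitem{HL} J. Hass and J. C. Lagarias,
The minimal number of triangles needed to span a polygon embedded in $\RR^d$,
in: \emph{Discrete and Computational Geometry: The Goodman--Pollack
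Festschrift}, Algorithms and Combinatorics 25, Springer, 2003, 509--526.
Theorem numbers refer to arXiv:math/0211364.

\bibitem{HST} J. Hass, J. Snoeyink and W. P. Thurston,
The size of spanning disks for polygonal curves,
\emph{Discrete Comput. Geom.} 29 (2003), 1--17.

\bibitem{K} H. Karimi, S. Kim, T. Kindred, M. Miller and P. Naylor,
Spanning solids and Murasugi sum in dimension four,
arXiv:2607.10018 (2026).

\bibitem{OR} J. O'Rourke,
\emph{Computational Geometry in C}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem{Pu} J. S. Purcell,
\emph{Hyperbolic Knot Theory},
Graduate Studies in Mathematics 209, Amer. Math. Soc., 2020.

\bibitem{Se} H. Seifert,
\"Uber das Geschlecht von Knoten,
\emph{Math. Ann.} 110 (1935), 571--592.

\bibitem{Tu} V. G. Turaev,
A simple proof of the Murasugi and Kauffman theorems on alternating links,
\emph{Enseign. Math.} 33 (1987), 203--225.

\end{thebibliography}

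\end{document}
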